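\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tunneling above the Localization Field:\\ Duality and Threshold Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the semiclassical escape of a charged particle in a magnetic field strong enough to forbid tunneling in the absence of an environment. We prove that the tunneling action equals that of a dual guiding center problem up to an explicit constant, which does not depend on the field, the baths, the impurity potential or the temperature. A bath with spectral exponent $s$ becomes one with exponent $2-s$, the barrier is replaced by its Moreau envelope, and a weak friction $\eta$ gives an action proportional to $\eta^{-1/(2-s)}$. Near the localization field $B_c$ we obtain the action for a general smooth barrier and a general environment as a Legendre transform. At finite temperature or in a tilted field it rises quadratically in $B_\parallel-B_c$, whereas earlier estimates gave a linear rise. With friction the critical exponent is $2$ for $s<1$, $2$ with a logarithm for $s=1$, and $(3-s)/(2-s)$ for $1<s<2$. The amplitudes are found in closed form.
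\end{abstract}

\section{Introduction}

Tunneling across a magnetic field controls the escape of electrons from liquid helium \cite{menna}, the scattering between edge states \cite{jain}, and the creep of vortices \cite{aothouless}. In these systems the particle also exchanges momentum with its surroundings. Our purpose is to determine the tunneling exponent in the regime where the escape relies on this exchange.

We use the model of Ao \cite{ao}. For ohmic damping its classical limit is the Langevin equation
\be
 m\ddot{\bf R}=-\nabla U-\eta\dot{\bf R}+\frac ec\,\dot{\bf R}\times{\bf B}+{\bf f},
\ee
with ${\bf B}=(B_\parallel,0,B_\perp)$ and
\be
 U=\tfrac12m\omega_x^2x^2+\tfrac12m\omega_y^2y^2+V(z).
\ee
The harmonic terms represent an impurity. In the quantum problem each coordinate $l=x,y,z$ is coupled to an oscillator bath \cite{cl} with an arbitrary spectral function $J_l(\omega)$.

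The potential $V$ is twice continuously differentiable, with $V(0)=V'(0)=0$, $k_0=V''(0)>0$, and $V\ge0$ for $z<0$. We assume that
\be
 \kappa_c=\max_{z>0}\,[-2V(z)/z^2]
\ee
is attained and positive. This holds for a well followed by a barrier and a linear slope, as in Ref.~\cite{ao}. Let $a$ be the smallest point at which the maximum is attained. Then $V_c(z)=V(z)+\kappa_cz^2/2$ is a double well, positive between its zeros $0$ and $a$.

Ao showed that, for free in-plane motion at $T=0$, a parallel field adds a parabola to $V$ and suppresses the escape completely above a field $B_c$ \cite{ao94,ao}. Comparing the two minima as in Ref.~\cite{ao94} gives $(eB_c/c)^2=m\kappa_c$. He and Thouless found from the tail of the damping kernel that the Lorentz force maps the bath exponent $s$ to $2-s$ \cite{aothouless,ao}. Above $B_c$, Ref.~\cite{ao} estimated the action at finite temperature and in a tilted field, and found it linear in $B_\parallel-B_c$.

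The closest later work is by Sharpee, Dykman and Platzman \cite{sdp,sdp2}. They expressed the exponent through the correlator of the in-plane momentum and explained the helium data. Their explicit solutions are for a narrow well with a triangular or square barrier, coupled to vibrations of a single frequency. Massless particles with Lorentz and friction forces have been treated in the vortex literature \cite{feigelman,kim}. To our knowledge, neither an error bound for the duality nor the threshold behavior for a general barrier and bath has been obtained. We prove both here, in Eqs.~\eqref{main1} and \eqref{main2}.

The paper is organized as follows. Section 2 gives the effective action and two general properties of the tunneling paths. Section 3 establishes the duality for all fields above $B_c$. Section 4 derives the threshold law and the critical exponents. Section 5 is a summary.

\section{Effective Action}

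\subsection{Damping Kernel}

Put $\beta=\hbar/k_BT$, $b=eB_\parallel/c$ and $b_\perp=eB_\perp/c$. Paths have period $\beta$ in imaginary time; at $T=0$ they are defined on the line and vanish at infinity. Brackets denote the $L^2$ product, and functions of the frequency $\nu$ act as Fourier multipliers. The baths contribute
\[
 \xi_l(\nu)=\frac2\pi\int_0^\infty d\omega\,\frac{J_l(\omega)}{\omega}\,\frac{\nu^2}{\nu^2+\omega^2}.
\]
We require only that $\xi_x,\xi_y$ be finite and that $\xi_z$ be bounded.

Let $D_l=m\nu^2+m\omega_l^2+\xi_l$ for $l=x,y$. Integration over $y$ turns the magnetic term $i(b_\perp x-bz)\dot y$ into $\nu^2|b_\perp x-bz|^2/2D_y$. Integration over $x$ then gives the action of Ref.~\cite{ao} in the form
\be\label{action}
 S[z]=\int d\tau\,[\tfrac12m\dot z^2+V(z)]+\tfrac12\ip{z}{\Sigma z},\qquad
 \Sigma=\xi_z+\frac{b^2}{D_y/\nu^2+b_\perp^2/D_x},
\ee
with $\Sigma(0)=0$.

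A Stieltjes function of $p=\nu^2$ is a nonnegative constant plus a positive superposition of the functions $1/(p+\omega^2)$, $\omega\ge0$. If $g\not\equiv0$ is such a function, so is $1/(pg)$ (Theorems 6.2 and 7.3 of Ref.~\cite{ssv}). Apply this first to $D_x/p$ and then to the denominator in Eq.~\eqref{action}. It follows that $\Sigma/p$ is a Stieltjes function. Since $\Sigma$ is bounded, for $\nu\ne0$
\be
 \Sigma(\nu)=\int\rho(d\omega)\frac{\nu^2}{\nu^2+\omega^2},\qquad
 \kappa\equiv\int\rho(d\omega)=\frac{b^2}{m}+\xi_z(\infty),
\ee
with $\rho\ge0$. We call $\rho$ and $T$ together the environment. For $\xi_z=0$ we have $\kappa/\kappa_c=B_\parallel^2/B_c^2$.

Write $\Sigma=\kappa(1-G)$. Then $G$ is convolution with
\[
 G(\tau)=\frac1\kappa\int\rho(d\omega)\,G_\omega(\tau),\qquad
 G_\omega(\tau)=\frac\omega2\,\frac{\cosh[\omega(\beta/2-|\tau|)]}{\sinh(\omega\beta/2)},\qquad G_0=\frac1\beta .
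\]
This kernel is nonnegative, even, and nonincreasing on $[0,\beta/2]$, and its integral is at most $1$. Completing the square at each frequency also gives
\begin{align}
 S[z]&=\min_q\int d\tau\Big[\tfrac12m\dot z^2+\int\rho(d\omega)\frac{\dot q_\omega^2}{2\omega^2}+u\Big],\label{extended}\\
 u&=V(z)+\tfrac12\int\rho(d\omega)(z-q_\omega)^2 .\nonumber
\end{align}
Here $q_0$ is constant in time, and zero at $T=0$. The minimum is attained at $q_\omega=G_\omega z$.

\subsection{Semiclassical Action}

The rate is proportional to $\exp(-S_c/\hbar)$, where $S_c$ is the action of the bounce, the lowest saddle separating the metastable state from the escaped ones \cite{cl,coleman}. We use this characterization as the definition of $S_c$. A path is an even function of $\tau$ in the Sobolev space $H^1$. It is called \emph{escaped} if $S<0$ (for $T=0$), or if it is a constant with $V<0$ (for $T>0$). Then
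\be\label{minmax}
 S_c=\inf\,\max_{0\le\sigma\le1}S[z_\sigma],
\ee
where the infimum is over continuous families leading from $z_0=0$ to an escaped path $z_1$. If there is no escaped path, $S_c=\infty$. This happens for free in-plane motion at $T=0$ and $\kappa\ge\kappa_c$, where $G=0$. It is the dynamical localization.

Since $\Sigma$ increases with $|\nu|$, at $T=0$ we have
\be\label{stretch}
 S[z(\cdot/\Lambda)]\le\Lambda S[z]\qquad(\Lambda\ge1),
\ee
and this holds also without the mass term. We need two further properties.

\medskip\noindent
{\bf (A)} \emph{Suppose that $u(\tau)$, evaluated with $q_\omega=G_\omega z$, is negative at some time. Then $z$ can be joined to an escaped path without exceeding $S[z]$ and without enlarging the range of $z$. This applies in particular if $S[z]<0$.}

\medskip
Let the continuous function $u$ take its minimum at $\tau_0\ge0$. Insert a pause of growing length into both $z$ and $q$ at $\pm\tau_0$, and use the result in Eq.~\eqref{extended}. At $T=0$ the integral decreases linearly with this length. At $T>0$ we work on $[0,\beta/2]$, where an even path has free ends. We make room for the pause by removing an equal time from the right end and, once the pause is reached, from the left end. The removed integrand is at least $u(\tau_0)$, so the integral does not increase. The family ends at the constant $z(\tau_0)$, for which $V\le u(\tau_0)<0$.

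\medskip\noindent
{\bf (B)} \emph{$S_c$ is unchanged if all paths are restricted to $0\le z\le a$.}

\medskip
Replacing $z$ by $\max(z,0)$ does not increase $S$, because $G\ge0$ and $V\ge0$ for $z<0$. For $z\ge0$ put $w=\min(z,a)$ and $v=z-w$. There are two cases.

Suppose first that $\kappa(a-Gw)\ge\kappa_ca$ wherever $z\ge a$. Then $\ip{v}{\Sigma w}\ge\kappa_ca\int v$. From $2v(\tau)v(\tau')\le v(\tau)^2+v(\tau')^2$ and $w\ge a1_{\{v>0\}}$ we get $\ip{v}{Gv}\le\int v^2\,Gw/a$, and hence $\ip{v}{\Sigma v}\ge\kappa_c\int v^2$. The definition of $\kappa_c$ gives $V(z)-V(w)\ge-\kappa_c(av+v^2/2)$. Truncation also lowers the mass term. Adding these inequalities, we find $S[w]\le S[z]$.

Otherwise there is a time at which $w=a$ and $\kappa(a-Gw)<\kappa_ca$. The functions $q_\omega=G_\omega w$ lie in $[0,a]$, so at that time
\[
 u\le V(a)+\frac a2\int\rho(d\omega)(a-q_\omega)=-\frac{\kappa_ca^2}{2}+\frac{\kappa a}{2}(a-Gw)<0 ,
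\]
and (A) applies to $w$.

Now take a family with maximal action $M$, and follow its truncation $w_\sigma$, which is continuous in $\sigma$. If $S[w_\sigma]$ reaches $M+\eps$, then at the first such $\sigma$ we are in the second case, and we finish by (A). If it does not, then at $\sigma=1$ either $S[w_1]\le S[z_1]<0$ or we are in the second case, and again (A) applies. Since $\eps>0$ is arbitrary, (B) follows.

\section{Guiding Center Tunneling}

\subsection{The Dual Action}

From now on $\kappa>\kappa_c$. Introduce
\be\label{dualdef}
 f(z,X)=V(z)+\frac\kappa2(z-X)^2,\qquad W(X)=\min_{0\le z\le a}f(z,X),\qquad K=\frac{\kappa\Sigma}{\kappa-\Sigma}.
\ee
The function $W$ is the Moreau envelope of the barrier. For $\xi_z=0$ the variable $X$ is the guiding center coordinate along $z$, and
\be\label{K}
 K(\nu)=\frac{b^2}{(m\omega_y^2+\xi_y)/\nu^2+b_\perp^2/D_x}.
\ee
The dual action is
\be
 S_d[X]=\int d\tau\,W(X)+\tfrac12\ip{X}{KX}.
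\ee
It is defined on even functions with finite norm $\ip{X}{(1+K)X}^{1/2}$, and modes with $K=\infty$ are absent. Let $S_g$ be given by Eq.~\eqref{minmax} with $S_d,W$ in place of $S,V$. We shall prove that, for every $\kappa>\kappa_c$ and every environment,
\be\label{main1}
 \boxed{\;S_g\le S_c\le S_g+\sqrt{2mFa^3},\qquad F=\max_{0\le z\le a}|V'(z)|.\;}
\ee

The two problems are connected by a functional of two variables, as in Toland's duality \cite{toland}:
\[
 Q[z,X]=\int d\tau\,f(z,X)+\tfrac12\ip{X}{KX}.
\]
Its minimum over $0\le z\le a$ is $S_d[X]$. Its minimum over $X$ is attained at $X=Gz$ and equals $S_*[z]$, the action \eqref{action} without the mass term.

For the lower bound, take a family allowed by (B). Then $S_d[Gz_\sigma]\le S_*[z_\sigma]\le S[z_\sigma]$. The family $Gz_\sigma$ is continuous because $KG^2\le\kappa/4$, and its end point is escaped. Hence $S_g\le S_c$.

For the upper bound, take a dual family $X_\sigma$ with maximal action $M$. We convert it in three steps.

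\emph{Choosing $z$.} Let $\zeta(X)$ be the smallest minimizer in Eq.~\eqref{dualdef}. Comparison with $z=0$ gives $0\le\zeta(X)\le2\kappa|X|/(\kappa-\kappa_c)$. From $f(\zeta(X),X)\le f(\zeta(X'),X)$ we obtain
\be\label{excess}
 0\le f(\zeta(X),X')-W(X')\le\kappa\,[\zeta(X')-\zeta(X)]\,(X'-X).
\ee
In particular $\zeta$ is monotone. Choose members $X_i$ of the family so close together that, for consecutive ones, the time integral of the right side is below $\eps$.

Pass from $\zeta(X_i)$ to $\zeta(X_{i+1})$ by using the latter on $|\tau|<\tau_1$ and the former elsewhere, with $\tau_1$ growing from $0$ to $\beta/2$. By Eq.~\eqref{excess}, all these functions satisfy $S_*[z]\le Q[z,X_{i+1}]\le M+\eps$. We obtain an $L^2$-continuous family with values in $[0,a]$, starting at $0$. At $T>0$ it ends at a constant with $V\le W<0$. At $T=0$ it ends with $S_*<0$, and we prolong it by Eq.~\eqref{stretch} until $S_*<-\sqrt{2mFa^3}$.

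\emph{Rearranging.} Replace each function by its symmetric decreasing rearrangement. This map is a contraction in $L^2$, and it preserves $\int V(z)$ and $\int z^2$. By the Riesz inequality, on the line \cite{liebloss} and on the circle \cite{bt}, it does not decrease $\ip{z}{Gz}$ when $G$ is symmetric decreasing. Thus $S_*$ does not increase. Each function now has total variation at most $2a$.

\emph{Restoring the inertia.} Let $\bar z$ be the moving average of $z$ over a centered window of length $h$. The new family is continuous in $H^1$, and averaging does not increase $\ip{z}{\Sigma z}$. Moreover,
\[
 |\dot{\bar z}|\le a/h,\qquad\int|\dot{\bar z}|\le2a,\qquad\int|\bar z-z|\le ah/2 .
\]
Therefore $S[\bar z]\le S_*[z]+ma^2/h+Fah/2$. For $h=\sqrt{2ma/F}$ the added terms equal $\sqrt{2mFa^3}$, and the last path is escaped. This proves Eq.~\eqref{main1}.

\subsection{Finite Dissipation}

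In the examples we set $\xi_z=0$. Take first $T=0$, $B_\perp=\omega_y=0$ and $J_y=\eta\omega^s$ with $0<s<2$. Then $\xi_y=\eta|\nu|^s/\sin(\pi s/2)$, and Eq.~\eqref{K} becomes
\be\label{Kpower}
 K=\kappa\,|\nu/\gamma|^{2-s},\qquad\gamma^{2-s}=\frac{\eta}{m\sin(\pi s/2)} .
\ee
The dual kernel is a pure power with exponent $2-s$ at all frequencies. For $s=1$ it describes a massless particle with friction $b^2/\eta$.

Rescaling time shows that $S_g=A_s(\kappa)/\gamma$, with $A_s$ independent of $\eta$. The coefficient is finite, since a long plateau at $X=a$ has negative action. It is also positive. Indeed, for every $n>2$ we have $W\ge c_1X^2-c_2|X|^n$ with some $c_1,c_2>0$, and for $n$ close to $2$ the Sobolev inequality bounds the $L^n$ norm by the norm of the dual problem. So $S_d$ is bounded below by a positive number on a small sphere, inside which it is nonnegative. We conclude that
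\be\label{friction}
 0\le S_c-A_s(\kappa)\left[\frac{m\sin(\pi s/2)}{\eta}\right]^{1/(2-s)}\le\sqrt{2mFa^3}
\ee
for every $\eta>0$ and every $B_\parallel>B_c$. This is the law by which the localization is recovered as $\eta\to0$.

\subsection{Impurity Potential and Tilted Field}

Without baths and with $\omega_x=0$, Eq.~\eqref{K} gives
\be\label{Ktilt}
 K=\kappa\nu^2/\omega_0^2,\qquad\omega_0^2=\omega_y^2+(b_\perp/m)^2 .
\ee
The dual is an ordinary particle of mass $\kappa/\omega_0^2$ in the potential $W$. Let $X_e=\inf\{X:W(X)<0\}$. At $T=0$ the quantity $S_g$ is the WKB integral
\be
 S_g=\frac{2}{\omega_0}\int_0^{X_e}dX\sqrt{2\kappa W(X)} .
\ee
For $\omega_0=0$ and $T>0$ only constant $X$ are allowed, and
\be
 S_g=\beta\max_{0\le X\le X_e}W(X).
\ee
The usual guiding center formula \cite{jain,ao} has $V$ in place of $W$ and applies as $B_\parallel\to\infty$. With $W$, the error stays bounded all the way down to $B_c$.

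\section{Near the Dynamical Localization}

We measure the distance from the transition by $\delta=V(a)+\kappa a^2/2=(\kappa-\kappa_c)a^2/2>0$. Put
\[
 \lambda=\frac{\kappa}{k_0+\kappa},\qquad k=\lambda k_0,\qquad
 R=\frac{\kappa^2}{k+K}=\kappa\sum_{n\ge1}\lambda^{n-1}G^n .
\]
Here $k$ is the curvature of $W$ in the well, and $\hbar R(\tau)/\kappa^2$ is the correlator of the guiding center in that harmonic well. The series shows that the kernel $R(\tau)$ is nonnegative and symmetric decreasing, with integral at most $\kappa^2/k$. It also gives $\int_0^LR\le(\kappa^2/k)\int_0^LG$ for $L\le\beta/2$. Define
\be\label{Omega}
 \Phi(\ell)=a^2\int_0^\ell d\tau\,(\ell-\tau)R(\tau),\qquad
 \Omega(\delta)=\sup_{0\le\ell\le\beta}\,[\delta\ell-\Phi(\ell)],
\ee
and
\[
 S_0=2\int_0^adz\sqrt{2mV_c(z)} .
\]
Note that $\Phi(\ell)=\frac12a^2\ip{1_I}{R1_I}$ for an interval $I$ of length $\ell$. The picture of two kinks at distance $\ell$ is familiar from incoherent tunneling in a double well \cite{wghr}.

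We shall prove the following. For every $\eps>0$ there are positive numbers $\delta_0,L_0,p_0$, depending only on $V$, $m$ and $\eps$, such that
\be\label{main2}
 \boxed{\;S_0-\eps+\Omega\big((1-\eps)\delta\big)\le S_c\le S_0+\eps+\Omega\big((1+\eps)\delta\big)\;}
\ee
whenever $0<\delta<\delta_0$ and $\int_0^{L_0}G\,d\tau\le p_0$.

The last condition says that the environment is slow. It holds when friction, tilt, pinning and temperature are small. As $G$ is periodic, it forces $\beta$ to be large. No relation between these small quantities and $\delta$ is assumed.

Below, $o(1)$ denotes quantities that vanish with $\delta$ and $\int_0^{L_0}G$, for a fixed and sufficiently large $L_0$. We take $\eps<1/10$ and prove the bounds with fixed multiples of $\eps$, which is enough.

\subsection{Lower Bound}

Choose $0<r<a/2$ so small that $V(z)\ge(1-\eps)k_0z^2/2$ on $[0,r]$, that $(1-r/a)^2\ge1-\eps$, and that $2\int_r^{a-r}\sqrt{2mV_c}\ge(1-\eps)S_0$. Let $v_0>0$ be the minimum of $V_c$ on $[r,a-r]$. Take $\delta\le\eps v_0$, put $L=S_0/[(1-\eps)v_0]$, and fix $\ell$ with $L\le\ell<\beta$.

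Consider a family allowed by (B). Its last path satisfies $|\{z\ge r\}|\ge\ell$, after stretching by Eq.~\eqref{stretch} if $T=0$. The conditions $|\{z_\sigma>r\}|\le\ell$ and $|\{z_\sigma\ge r\}|\ge\ell$ define two closed, nonempty sets of $\sigma$ which cover $[0,1]$. They therefore intersect. So the family contains a path $z$ for which there is a set $I$ of measure $\ell$, with $z\ge r$ on $I$ and $z\le r$ elsewhere.

Put $X=Gz\ge0$, so that $S[z]=\int\frac12m\dot z^2+Q[z,X]$. Outside $I$,
\[
 f(z,X)\ge(1-\eps)\big[\tfrac12k_0z^2+\tfrac12\kappa(z-X)^2\big]\ge\tfrac12(1-\eps)kX^2 .
\]
On $I$, using $z\le a$ and $k\le\kappa$,
\[
 f(z,X)\ge V_c(z)+\delta z^2/a^2-\kappa aX+\tfrac12(1-\eps)kX^2 .
\]
The terms of the action that contain $X$ are thus at least
\[
 \frac{1-\eps}{2}\ip{X}{(k+K)X}-\kappa a\ip{1_I}{X}
 \ge-\frac{a^2\ip{1_I}{R1_I}}{2(1-\eps)}\ge-\frac{\Phi(\ell)}{1-\eps},
\]
where the last step is the Riesz inequality.

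For the other terms, note that $\eps V_c(z)+\delta z^2/a^2\ge(1-\eps)\delta$ on $[r,a]$. This contributes $(1-\eps)\delta\ell$ and leaves
\[
 E=\int_Id\tau\,[\tfrac12m\dot z^2+(1-\eps)V_c(z)] .
\]
If $z$ reaches $a-r$, it crosses $[r,a-r]$ at least twice, and $E\ge(1-\eps)^{3/2}S_0$. If it does not, $E\ge(1-\eps)v_0\ell\ge S_0$. Hence
\[
 S_c\ge(1-2\eps)S_0+(1-\eps)\delta\ell-\frac{\Phi(\ell)}{1-\eps}\qquad(L\le\ell<\beta).
\]
For $\ell<L$, the right side exceeds its value at $L$ by at most $\Phi(L)/(1-\eps)=o(1)$. Taking the supremum over $\ell$, we obtain
\[
 S_c\ge(1-2\eps)S_0+\Omega\big((1-\eps)^2\delta\big)-o(1).
\]

\subsection{Upper Bound}

Choose a monotone Lipschitz kink $\phi$, equal to $a$ for $\tau\le0$ and to $0$ for $\tau\ge L_1$, with $\int[\frac12m\dot\phi^2+V_c(\phi)]\le(S_0+\eps)/2$. The solution of $\frac12m\dot\phi^2=V_c(\phi)+\eps'$ serves for small $\eps'$. For $\ell\ge-2L_1$ put
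\be
 \phi_\ell(\tau)=\phi(|\tau|-\ell/2),\qquad X=R\phi_\ell/\kappa,\qquad z_\ell=\max(\phi_\ell,\lambda X).
\ee
This is a continuous family that starts at zero. Write $\ell_+=\max(\ell,0)$.

Fix a small $\vartheta>0$, and follow the family as long as $\Phi(\ell_+)\le\vartheta\ell_+$. At $T>0$ the zero frequency term of $R$ alone gives $\Phi(\beta/2)\ge a^2\kappa^2\beta/8k$. For $\vartheta<a^2\kappa^2/4k$ we therefore stop before $\ell=\beta/2$, and the kinks fit into the period.

From $\Phi(\ell)\ge\frac12a^2\ell\int_0^{\ell/2}R$ we have
\[
 0\le X\le\frac{2a}{\kappa}\int_0^{\ell_+/2+L_1}R\,d\tau\le\frac{4\vartheta}{\kappa a}+o(1).
\]
Also $\dot X=R\dot\phi_\ell/\kappa$ satisfies $\max|\dot X|=o(1)$ and $\int|\dot X|\le2a\kappa/k$. Hence $\int\dot z_\ell^2\le\int\dot\phi_\ell^2+o(1)$.

For small $\vartheta$ we estimate $f(z_\ell,X)$ in three regions.
\begin{itemize}
\item Where $\phi_\ell=0$, we have $z_\ell=\lambda X$ and $f\le\frac12(1+\eps)kX^2$.
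\item On the plateau $|\tau|\le\ell/2$, we have $z_\ell=a$ and
 $f=\delta-\kappa aX+\frac12\kappa X^2\le\delta-(1-\eps)\kappa aX$.
\item In the kinks, whose total length is at most $2L_1$, we have $f=V_c(\phi_\ell)+O(\delta+\max X)$.
\end{itemize}
Now use $S[z_\ell]\le\int\frac12m\dot z_\ell^2+Q[z_\ell,X]$, together with
\[
 \ip{X}{(k+K)X}=\kappa\ip{\phi_\ell}{X}=\ip{\phi_\ell}{R\phi_\ell}\ge2\Phi(\ell_+).
\]
We choose $\vartheta$ so small that the error from the kinks is below $\eps/2$. Then
\be\label{trial}
 S[z_\ell]\le S_0+2\eps+\delta\ell_+-(1-3\eps)\Phi(\ell_+).
\ee
Since $(1-3\eps)(1+5\eps)>1$, this is at most $S_0+2\eps+\Omega((1+5\eps)\delta)$.

It remains to show that the family reaches negative action, after which (A) completes it. Suppose that it stops at $\ell_1$, where $\Phi(\ell_1)=\vartheta\ell_1$. We have $\Phi(\ell)/\ell\le a^2\int_0^\ell R=o(1)$ for bounded $\ell$, so $\ell_1$ is as large as we wish. For $\delta<\vartheta/4$ the right side of Eq.~\eqref{trial} is then negative at $\ell_1$.

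Suppose instead that the family never stops, which requires $T=0$. If $\Omega((1+5\eps)\delta)=\infty$ there is nothing to prove. Otherwise $\Phi(\ell)\ge(1+5\eps)\delta\ell-{\rm const}$, and the right side of Eq.~\eqref{trial} tends to $-\infty$. This completes the proof of Eq.~\eqref{main2}.

\subsection{General Environment}

Take any environment, and multiply $T$ and all frequencies in $\rho$ by a factor $\theta$. Both $S_g$ and $\Omega$ are multiplied by $1/\theta$, and the environment becomes slow as $\theta\to0$. Multiply Eqs.~\eqref{main1} and \eqref{main2} by $\theta$ and take this limit. For $0<\delta<\delta_0$ we find
\be\label{all}
 \Omega\big((1-\eps)\delta\big)\le S_g\le\Omega\big((1+\eps)\delta\big)
\ee
with no condition on the environment. Together with Eq.~\eqref{main1}, this determines $S_c$ near the threshold up to a bounded term in all cases. By taking a slow environment with $\Omega\to0$, we also see that the constant in Eq.~\eqref{main1} cannot be replaced by one smaller than $S_0$.

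To evaluate $\Omega$, write $\delta=\kappa a^2t/2$, so that $t=1-B_c^2/B_\parallel^2$ when $\xi_z=0$. The maximum in Eq.~\eqref{Omega} occurs at
\be\label{ellstar}
 \int_0^{\ell_*}R\,d\tau=\frac{\kappa t}{2},\qquad\text{and}\qquad\frac{d\Omega}{d\delta}=\ell_* .
\ee
The behavior as $t\to0$ is therefore fixed by $R$ at short times. If $R(0)$ is finite,
\be\label{gauss}
 \Omega\simeq\frac{\kappa^2a^2t^2}{8R(0)} .
\ee

\subsection{Finite Temperature and Tilted Field}

For the kernel \eqref{Ktilt}, put $\omega_1=\omega_0\sqrt{k/\kappa}$. Then $R=\kappa\omega_0^2/(\nu^2+\omega_1^2)$, whose kernel at $\tau=0$ is $(\kappa\omega_0^2/2\omega_1)\coth(\beta\omega_1/2)$. Its slope is at most $\kappa\omega_0^2/2$ in magnitude, so Eq.~\eqref{gauss} has a relative error $O(t)$, uniformly in $\beta\omega_1$. As $t$, $T$ and $\omega_0$ tend to zero in any manner,
\be\label{tilt}
 S_c=S_0+o(1)+[1+o(1)]\,\frac{ka^2t^2}{4\omega_1}\tanh\frac{\hbar\omega_1}{2k_BT}.
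\ee
For $\omega_0=0$ this is an Arrhenius law with activation energy $ka^2t^2/8$.

Equation \eqref{tilt} replaces Eqs.~(35), (36) and (38) of Ref.~\cite{ao}. In our notation those give $S_c-S_0\simeq\beta\delta$ or $2\delta/\omega_0$, which are too large by a factor of order $1/t$. They assume that the whole energy $\delta$ must be supplied. It is cheaper to displace the guiding center by $\delta/\kappa a$, which aligns the two wells at a cost of order $\delta^2$. This assistance by the in-plane momentum is the mechanism described in Refs.~\cite{sdp,sdp2}.

\subsection{Finite Dissipation}

For the kernel \eqref{Kpower} at $T=0$, put $\alpha=2-s$. Then
\[
 R(\tau)=\frac{\kappa\gamma}{\pi}\int_0^\infty dp\,\frac{\cos(p\gamma\tau)}{k/\kappa+p^\alpha},
\]
and as $\gamma\tau\to0$,
\[
 \frac{R(\tau)}{\kappa\gamma}\simeq
 \begin{cases}
 (k/\kappa)^{1/\alpha-1}\big/[\alpha\sin(\pi/\alpha)], & 0<s<1,\\[2pt]
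 \pi^{-1}\ln(1/\gamma\tau), & s=1,\\[2pt]
 (\gamma\tau)^{\alpha-1}\big/[2\Gamma(\alpha)\cos(\pi\alpha/2)], & 1<s<2 .
 \end{cases}
\]
We solve Eq.~\eqref{ellstar} and integrate over $\delta$. By Eq.~\eqref{all}, the coefficient $A_s=\gamma S_g$ of Eq.~\eqref{friction} behaves for $t\to0$ as
\be\label{exponents}
 \frac{A_s}{\kappa a^2}\simeq
 \begin{cases}
 \dfrac{\alpha}{8}\,\sin\dfrac{\pi}{\alpha}\,\Big(\dfrac k\kappa\Big)^{1-1/\alpha}\,t^2, & 0<s<1,\\[10pt]
 \dfrac{\pi}{8}\,\dfrac{t^2}{\ln(1/t)}, & s=1,\\[10pt]
 \dfrac{\alpha}{2(1+\alpha)}\Big[\Gamma(1+\alpha)\cos\dfrac{\pi\alpha}{2}\Big]^{1/\alpha}\,t^{(3-s)/(2-s)}, & 1<s<2 .
 \end{cases}
\ee
Equation \eqref{main2} then gives $S_c=S_0+o(1)+[1+o(1)]A_s/\gamma$ as $t$ and $\gamma$ tend to zero in any manner. In the ohmic case,
\be
 S_c\simeq S_0+\frac{\pi}{8\eta}\Big(\frac{eB_\parallel a}{c}\Big)^2\frac{t^2}{\ln(1/t)} .
\ee

For $s\ge1$ the variance of the guiding center diverges at high frequencies, which is why the quadratic law fails. In this range the amplitude depends on the barrier only through $a$ and $\kappa_c$.

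\section{Summary}

We have turned the correspondence between the Lorentz force and the friction into a two-sided bound on the tunneling action. Above the localization field, $S_c$ differs from the action of the dual guiding center problem by at most $\sqrt{2mFa^3}$, for all baths, tilts, impurity frequencies and temperatures. Near the localization field it is given by the two-kink action and the Legendre transform \eqref{Omega}. The jump of $S_c$ from $S_0$ to infinity is thereby replaced by a continuous rise, with exponent $2$ for temperature, tilt, pinning and subohmic friction, a logarithmic correction for ohmic friction, and exponent $(3-s)/(2-s)$ for $1<s<2$. The field dependence of the escape rate near $B_c$ thus probes the spectrum of the transverse friction.

These results concern the semiclassical action \eqref{minmax} for a smooth well. Its relation to the rate is the standard one, which we have assumed. We have not treated the prefactor, or the narrow wells of Ref.~\cite{sdp}, in which the quantization of the motion along $z$ must be kept.

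\end{document}
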